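\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
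\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title[Metric measure boundary via the heat kernel]{A heat kernel proof of the vanishing of the metric measure boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bru\`e, Mondino and Semola that $\RCD(K,N)$ spaces $(X,\dist,\haus^N)$ without boundary have vanishing metric measure boundary, together with its effective bound. The proof tests the Fisher metric of the heat kernel against distance functions. It needs no splitting maps, Hessians or quantitative decompositions, and it shows that the effective bound also holds in the presence of boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This note is about the average volume of small balls in noncollapsed spaces with a synthetic lower Ricci bound. Some familiarity with the $\RCD$ theory is expected; the facts that we borrow from it are stated in Section~\ref{sub:background}.

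Let $(X,\dist,\haus^N)$ be an $\RCD(-(N-1),N)$ space and let $\omega_N$ be the volume of the Euclidean unit ball. Kapovitch, Lytchak and Petrunin \cite{KLP21} introduced the signed measures
\begin{equation}
\mu_r(\di x):=\frac1r\left(1-\frac{\haus^N(B_r(x))}{\omega_Nr^N}\right)\haus^N(\di x)\,,\qquad r>0\,,
\end{equation}
and called their weak limit as $r\downarrow0$, when it exists, the \emph{metric measure boundary}. On a smooth manifold this limit is a multiple of the area measure of the boundary. In general, the \emph{boundary} $\partial X$ is the closure of the set of points at which a half-space occurs as a tangent cone \cite{DPG18}.

We prove the following statement.

\begin{theorem}\label{thm:main}
Let $N\ge1$, let $(X,\dist,\haus^N)$ be an $\RCD(-(N-1),N)$ space, and let $p\in X$ satisfy $\haus^N(B_1(p))\ge v>0$. Then
\begin{equation}\label{eq:effective}
\abs{\mu_r}(B_1(p))\le C(N,v)\qquad\text{for all $0<r\le1$}\,.
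\end{equation}
If moreover $B_2(p)\cap\partial X=\emptyset$, then
\begin{equation}\label{eq:vanishing}
\lim_{r\downarrow0}\abs{\mu_r}(B_1(p))=0\,.
\end{equation}
In particular, the metric measure boundary of $X$ is zero when $\partial X=\emptyset$.
\end{theorem}

Under the assumption $B_2(p)\cap\partial X=\emptyset$, this is the main theorem of Bru\`e, Mondino and Semola \cite[Theorem 1.2]{BMS23}. It settled a conjecture of \cite{KLP21} and, through \cite[Theorem 1.6]{KLP21}, gave the existence of infinite geodesics in almost every direction on Alexandrov spaces without boundary.

Near $\partial X$, the uniform bound is obtained in \cite[Section 6]{BMS23} under two further hypotheses, on the double of $X$ and on the distance from $\partial X$. Their validity is still open, see \cite{PPV26}, and \eqref{eq:effective} does not require them. We do not revisit the identification of the limit of $\mu_r$ along $\partial X$, which is proved there under the same hypotheses.

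\begin{remark}
In \cite{BMS23} the bound \eqref{eq:effective} is written for all $r>0$. For $r\ge1$, Bishop's inequality trivially bounds the positive part of $\mu_r$ on $B_1(p)$ by $C(N)$, and the total variation by $C(N,R)$ as long as $r\le R$. Some upper bound on $r$ is necessary for the total variation, because $\abs{\mu_r}(B_1(p))\to\infty$ as $r\to\infty$ in hyperbolic space.
\end{remark}

\subsection*{Outline of proof}

The proof in \cite{BMS23}, the only one known to us, goes through an $\eps$-regularity theorem on almost Euclidean balls. It uses harmonic splitting maps and their Hessians, a second order correction of these maps, and an iteration over the balls on which they degenerate. The result is then globalized by the boundary-interior decomposition of \cite{BNS22}, which rests on the theory of neck regions. None of these tools appears here.

We work instead with a single tensor $h_t$, the \emph{Fisher deficit}. It is the difference between the metric of $X$ and the normalized Fisher metric of the heat kernel at time $t$, and it vanishes in $\setR^N$. Three estimates are needed.
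\begin{itemize}
\item[(1)] The volume deficit at scale $\sqrt t$ is controlled in average by $\tr h_s$, $s\le t$. This follows from the evolution of the Nash entropy (Proposition~\ref{prop:volume}).
\item[(2)] The tensor $h_t$ is nonnegative and, for each distance function $\dist_q=\dist(q,\cdot)$, the integral of $h_t(\nabla\dist_q,\nabla\dist_q)$ is $O(\sqrt t)$. This takes the Cauchy--Schwarz inequality, one integration by parts and the Laplacian comparison (Proposition~\ref{prop:deficit}).
\item[(3)] As $q$ ranges in a noncollapsed ball, the vectors $\nabla\dist_q(x)$ cannot concentrate near a hyperplane, uniformly for almost every $x$ (Proposition~\ref{prop:directions}).
\end{itemize}
Averaging (2) over $q$ gives \eqref{eq:effective} at once. Since (3) holds almost everywhere, there is no degeneration set to iterate on.

For \eqref{eq:vanishing}, we note that the integral in (2) is $o(\sqrt t)$ except for the contribution of the set where $\Delta\dist_q$ has positive upper $(N-1)$-density. Away from $\partial X$, the limits of $t^{-1/2}\tr h_t\,\haus^N$ cannot charge such a set.

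\subsubsection*{Earlier work}
Ingredient (1) adapts known ideas. The Nash entropy and its comparison with volume ratios go back to Ni \cite{Ni04}; see \cite{Bam20} for the Ricci flow. The Fisher metric of the heat kernel, its deficit and the identity linking it to the Nash entropy were used on smooth manifolds by Ge \cite{Ge26}, Chow and Koirala \cite{CK26} and Koirala \cite{Ko26}. The link between the sign of the deficit and the reverse Poincar\'e inequality appears in Han \cite{Han26}, and the Fisher information of $\RCD$ heat kernels is studied by Ren \cite{Ren26}. The use of Cauchy--Schwarz in (2) is the classical Cram\'er--Rao argument.

On Alexandrov spaces, \cite{KLP21} already derives uniform bounds from the measure valued second derivatives of distance coordinates, and shows that limits of $\mu_r$ do not charge sets of finite $\haus^{N-1}$-measure if there is no boundary. Our last step is in the same spirit. The recent integral bounds for the scalar curvature of smooth manifolds \cite{Xu26,HHL26} concern the next order of the volume expansion, and are not used. What we add is the combination of (2) and (3), and the way the vanishing is deduced from it.

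\section{Metric measure boundary and the Fisher deficit}

In this section we state the three estimates and derive Theorem~\ref{thm:main} from them. Their proofs occupy Sections~\ref{sec:entropy}--\ref{sec:directions}.

If $N=1$, then $X$ is a line, a half-line, a segment or a circle of length at least $v$ \cite{KL16}. The density of $\mu_r$ is at most $1/r$ in absolute value, and for $r<v/2$ it vanishes outside the $r$-neighbourhood of the endpoints. The theorem follows in this case, so from now on $N\ge2$.

We write $\meas:=\haus^N$. Constants $C,c>0$ depend only on $N$ unless indicated otherwise, and $t$ always lies in $(0,1]$.

\subsection{Background}\label{sub:background}

We rely on the following standard facts.

\smallskip\noindent
\textbf{(A) Volume and regular points} \cite{St06,DPG18}. Let $V(r)$ be the volume of a ball of radius $r$ in hyperbolic $N$-space. The function
\[
\delta(x,r):=1-\frac{\meas(B_r(x))}{V(r)}
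\]
is nonnegative and nondecreasing in $r$. Call $x$ \emph{regular} if the rescalings $(X,\dist/r,\haus^N,x)$ converge to $(\setR^N,\abs{\,\cdot\,},\Leb^N,0)$ in the pointed measured Gromov--Hausdorff sense as $r\downarrow0$. In this case $\delta(x,r)\to0$. The set $\mathcal S$ of nonregular points satisfies $\meas(\mathcal S)=0$. Moreover $\mathcal S\setminus\partial X$ lies in the stratum $\mathcal S^{N-2}$, of Hausdorff dimension at most $N-2$, so that $\haus^{N-1}(\mathcal S\setminus\partial X)=0$.

\smallskip\noindent
\textbf{(B) Measure contraction} \cite{St06}. For $s\in(0,1)$, let $M_s(x,q)$ be the set of points $y$ with $\dist(x,y)=s\,\dist(x,q)$ and $\dist(y,q)=(1-s)\dist(x,q)$. If $A\subset B_3(x)$ and $Z$ are Borel sets with $M_s(x,q)\subset Z$ for all $q\in A$, then $\meas(Z)\ge cs^N\meas(A)$.

\smallskip\noindent
\textbf{(C) Gradients.} The tangent module has dimension $N$ \cite{Gi18,DPG18}. We fix an orthonormal basis of it and regard gradients as Borel maps into $\setR^N$. There is a countable family of Lipschitz functions whose gradients are dense in $\setR^N$ at a.e.\ point, and $\abs{\nabla\dist_q}=1$ a.e.\ for each $q$.

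If $u$ is Lipschitz, then a.e.\ regular point $x$ has the following property. Every locally uniform limit of $(u-u(x))/r$ on the rescaled spaces, along a sequence $r\downarrow0$, is a linear function on $\setR^N$ of slope $\abs{\nabla u}(x)$. This is \cite[Theorem 10.2]{Ch99} together with Liouville's theorem.

\smallskip\noindent
\textbf{(D) Laplacian comparison and cut-off.} In the weak sense, $\Delta\dist_q\le(N-1)\coth\dist_q$ on $X\setminus\{q\}$ \cite{Gi15}. The inequality extends across $q$ by cutting off, as $\meas(B_\eps(q))/\eps\to0$. In particular, on all of $X$,
\begin{equation}\label{eq:laplacian}
\Delta\dist_q\le b_q:=(N-1)(1+1/\dist_q)\,,\qquad \Delta\dist_q^2\le 2N+N\dist_q^2\,.
\end{equation}
For each $p$ there is a function $\chi:X\to[0,1]$, equal to $1$ on $B_1(p)$ and compactly supported in $B_2(p)$, with $\Lip\chi+\abs{\Delta\chi}\le C$ \cite[Lemma 3.1]{MN19}.

\smallskip\noindent
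\textbf{(E) Heat kernel.} Let $P_t$ be the heat semigroup and $\rho_t(x,y)$ its symmetric kernel, which has unit mass. By \cite{JLZ16},
\begin{equation}\label{eq:gauss}
\frac{c\,e^{-\dist^2(x,y)/3t}}{\meas(B_{\sqrt t}(x))}\le\rho_t(x,y)\,,\qquad
\rho_t(x,y)+\sqrt t\,\abs{\nabla\rho_t}(x,y)\le\frac{C\,e^{-\dist^2(x,y)/5t}}{\meas(B_{\sqrt t}(x))}\,,
\end{equation}
with the gradient taken in either variable. Heat kernels converge locally uniformly under pointed measured Gromov--Hausdorff convergence \cite[Theorem 3.3]{AHT18}.

Put $a_t:=e^{2(N-1)t}$. If $f$ is Lipschitz and constant outside a compact set, the local Poincar\'e inequality and its reverse \cite[Corollary 2.3]{AGS15} give
\begin{equation}\label{eq:poincare}
\frac{2t}{a_t}\abs{\nabla P_tf}^2\le P_t(f^2)-(P_tf)^2\le 2t\,a_t(\Lip f)^2\qquad\text{a.e.}
\end{equation}

The maps $q\mapsto\dist_q$ and $(t,y)\mapsto\rho_t(\cdot,y)$ are weakly continuous into $W^{1,2}_{\rm loc}$. Their gradients therefore have jointly Borel representatives, which we use throughout.

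\subsection{The three estimates}

The Fisher metric of the heat kernel and its deficit are the symmetric matrices
\begin{equation}\label{eq:fisher}
I_t(x):=\int\frac{\nabla_x\rho_t\otimes\nabla_x\rho_t}{\rho_t}(x,y)\di\meas(y)\,,\qquad h_t:=\Id-\frac{2t}{a_t}I_t\,.
\end{equation}
The integral converges by \eqref{eq:gauss}. We consider the measures
\[
\nu_t:=\frac{\tr h_t}{\sqrt t}\,\meas\,,\qquad \nu_{t,q}:=\frac{h_t(\nabla\dist_q,\nabla\dist_q)}{\sqrt t}\,\meas\,.
\]

\begin{proposition}[Volume estimate]\label{prop:volume}
Let $\meas(B_1(p))\ge v$ and let $\chi$ be as in {\rm(D)}. For $0<r\le1$,
\[
\abs{\mu_r}(B_1(p))\le C\sup_{0<t\le r^2}\int\chi\di\nu_t+C(N,v)\,r\,.
\]
\end{proposition}

Fix a smooth concave function $\Phi$ with $\Phi(s)=s$ for $s\le4$ and $\Phi$ constant on $[5,\infty)$, and set $f_q:=\Phi(\dist_q)$. By \eqref{eq:laplacian} and the chain rule, $\Delta f_q\le\Phi'(\dist_q)b_q+\Phi''(\dist_q)\le b_q$. Hence $\Delta f_q$ is a finite measure with compact support, and
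\[
\sigma_q:=b_q\,\meas-\Delta f_q
\]
is a nonnegative Radon measure. We also introduce the Borel set
\[
J_q:=\Big\{x\in X:\ \limsup_{r\downarrow0}r^{1-N}\abs{\Delta f_q}(B_r(x))>0\Big\}\,.
\]

\begin{lemma}\label{lem:vitali}
Let $\nu$ be a nonnegative Radon measure and let $A\subset J_q$ be Borel. If $\nu(B_r(x))=o(r^{N-1})$ as $r\downarrow0$ for each $x\in A$, then $\nu(A)=0$. In particular, $\meas(J_q)=0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, each $x\in A$ has a radius $r_x<1$ with $\nu(B_{5r_x}(x))\le\eps\abs{\Delta f_q}(B_{r_x}(x))$. Vitali's $5r$-covering lemma yields $\nu(A)\le\eps\abs{\Delta f_q}(X)$.
\end{proof}

\begin{proposition}[Deficit along a distance function]\label{prop:deficit}
The matrix $h_t$ is nonnegative a.e., so that $0\le\nu_{t,q}\le\nu_t$. For every $q\in X$, every Lipschitz $\psi\ge0$ supported in $B_4(q)$ and every $0<r\le1$,
\begin{align}
\int\psi\di\nu_{t,q}&\le C\,(\sup\psi+\Lip\psi)\,,\label{eq:uniform}\\
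\limsup_{t\downarrow0}\int\psi\di\nu_{t,q}&\le C\int_{J_q}\psi\di\sigma_q\,,\label{eq:limit}\\
\sigma_q(B_{3r}(q))&\le Cr^{N-1}\big(\delta(q,4r)+r\big)\,.\label{eq:sigma}
\end{align}
\end{proposition}

\begin{proposition}[Spread of directions]\label{prop:directions}
Let $0<r\le1$ and $\meas(B_r(z))\ge vr^N$. For a.e.\ $x\in B_{2r}(z)$,
\begin{equation}\label{eq:spread}
\fint_{B_r(z)}\big(\xi\cdot\nabla\dist_q(x)\big)^2\di\meas(q)\ge c(N,v)\abs{\xi}^2\qquad\text{for all $\xi\in\setR^N$}\,.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply \eqref{eq:spread} to the eigenvectors of the nonnegative matrix $h_t(x)$. This shows that, if $r\le1$, $\meas(B_r(z))\ge vr^N$ and $\psi\ge0$ vanishes outside $B_{2r}(z)$, then
\begin{equation}\label{eq:average}
\int\psi\di\nu_t\le C(N,v)\fint_{B_r(z)}\Big(\int\psi\di\nu_{t,q}\Big)\di\meas(q)\,.
\end{equation}

\medskip\noindent
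\textbf{Step 1. The effective bound.}
Take $B_r(z)=B_1(p)$ and $\psi=\chi$ in \eqref{eq:average}. By \eqref{eq:uniform}, $\int\chi\di\nu_t\le C(N,v)$ for all $t$, and Proposition~\ref{prop:volume} gives \eqref{eq:effective}.

\medskip

Since this works around any centre, the measures $\nu_t$ are locally uniformly bounded. Let $\nu$ be their weak limit along some sequence $t_j\downarrow0$, and assume $B_2(p)\cap\partial X=\emptyset$. By Proposition~\ref{prop:volume}, \eqref{eq:vanishing} follows once we show that $\int\chi\di\nu=0$ for every such limit.

\medskip\noindent
\textbf{Step 2. For every $q$, $\nu(J_q\cap B_2(p))=0$.}
Let $x\in B_2(p)$ and $r\le1$, so that $\meas(B_r(x))\ge c(N,v)r^N$. Use \eqref{eq:average} on $B_r(x)$ with $\psi=\min\{1,(2-\dist_x/r)_+\}$, and let $t=t_j\downarrow0$. The reverse Fatou lemma applies thanks to \eqref{eq:uniform}. As $B_{2r}(x)\subset B_{3r}(q')$ for $q'\in B_r(x)$, \eqref{eq:limit} and \eqref{eq:sigma} give
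\begin{equation}\label{eq:density}
\nu(B_r(x))\le C(N,v)\,r^{N-1}\Big(r+\sup_{q'\in B_r(x)}\delta(q',4r)\Big)\,.
\end{equation}
Since $\delta\le1$, the measure $\nu$ does not charge $\haus^{N-1}$-negligible subsets of $B_2(p)$. By (A), $\nu(\mathcal S\cap B_2(p))=0$. This is the only use of the assumption on $\partial X$.

If $x$ is regular, $q'\in B_r(x)$ and $L\ge3$, then
\[
1-\delta(q',4r)\ge1-\delta(q',(L+1)r)\ge\frac{\meas(B_{Lr}(x))}{V((L+1)r)}\longrightarrow\Big(\frac{L}{L+1}\Big)^N\qquad\text{as $r\downarrow0$}\,.
\]
As $L$ is arbitrary, \eqref{eq:density} shows that $\nu(B_r(x))=o(r^{N-1})$. Lemma~\ref{lem:vitali}, applied to $A=J_q\cap B_2(p)\setminus\mathcal S$, completes the step.

\medskip\noindent
\textbf{Step 3. Conclusion.}
Fix $q\in B_1(p)$. On $B_2(p)$, any weak limit of a subsequence of $\nu_{t_j,q}$ is bounded above by $\nu$, and also by $C\sigma_q\res J_q$ because of \eqref{eq:limit}. By Step~2 these two measures are mutually singular on $B_2(p)$, so the limit vanishes there. Thus $\int\chi\di\nu_{t_j,q}\to0$ for every $q\in B_1(p)$. By \eqref{eq:average}, \eqref{eq:uniform} and dominated convergence, $\int\chi\di\nu=0$.\qed

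\section{Volume estimates via the Nash entropy}\label{sec:entropy}

Here we prove Proposition~\ref{prop:volume}. Consider the negative of the pointed Nash entropy,
\[
D_t(x):=\int\rho_t(x,y)\log\rho_t(x,y)\di\meas(y)+\frac N2\log(4\pi et)\,.
\]
It is scale invariant and vanishes in $\setR^N$. The Gaussian bounds \eqref{eq:gauss} justify the integrations by parts and the exchanges of integrals in this section.

\begin{lemma}\label{lem:entropy}
For every $x\in X$,
\begin{equation}\label{eq:gibbs}
\delta(x,\sqrt t)\le C\big(D_t(x)+Ct\big)\,.
\end{equation}
If $\meas(B_1(p))\ge v$, then $\abs{D_t}\le C(N,v)$ on $B_2(p)$. At regular points, $D_t\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplacian}, the second moment $m(t):=\int\rho_t(x,\cdot)\,\dist_x^2\di\meas$ satisfies $m'\le2N+Nm$, and $m(0^+)=0$. Hence $m(t)\le2Nt+Ct^2$.

Let $G(s):=(4\pi t)^{-N/2}e^{-s^2/4t}$. We integrate the elementary inequality $\alpha\log(\alpha/\beta)\ge\alpha-\beta$ with $\alpha=\rho_t(x,\cdot)$ and $\beta=G(\dist_x)$, and find
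\[
D_t(x)\ge\frac N2-\frac{m(t)}{4t}+1-\int G(\dist_x)\di\meas
\ge1-\int_0^\infty\abs{G'(s)}V(s)\big(1-\delta(x,s)\big)\di s-Ct\,.
\]
Now $\int_0^\infty\abs{G'(s)}\omega_Ns^N\di s=1$ and $1\le V(s)/(\omega_Ns^N)\le1+Cs^2e^{Cs}$, so $\int_0^\infty\abs{G'}V\di s\le1+Ct$. As $\delta(x,\cdot)$ is nonnegative and nondecreasing,
\[
D_t(x)+Ct\ge\delta(x,\sqrt t)\int_{\sqrt t}^\infty\abs{G'(s)}\omega_Ns^N\di s=c\,\delta(x,\sqrt t)\,.
\]
This proves \eqref{eq:gibbs}, and with it the lower bound for $D_t$. The upper bound holds because $\rho_t(x,\cdot)\le C(N,v)t^{-N/2}$ for $x\in B_2(p)$.

Finally, $D_t(x)$ is the value of $D_1(x)$ in $(X,\dist/\sqrt t,\haus^N)$. If $x$ is regular, the measures and the heat kernels of these spaces converge to the Euclidean ones by (A) and (E), and \eqref{eq:gauss} controls the tails uniformly. Hence $D_t(x)\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:volume}}
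For fixed $y$, the function $\rho=\rho_t(\cdot,y)$ is a positive solution of the heat equation. Therefore
\[
\frac{\di}{\di t}\int\chi\,\rho\log\rho\di\meas=\int\Delta\chi\,\rho\log\rho\di\meas-\int\chi\,\frac{\abs{\nabla\rho}^2}{\rho}\di\meas\,.
\]
We integrate in $y$. Since $\int\Delta\chi\di\meas=0$ and $2t\tr I_t=a_t(N-\tr h_t)\ge N-\tr h_t$, Lemma~\ref{lem:entropy} gives
\[
\frac{\di}{\di t}\int\chi D_t\di\meas=\int\Delta\chi\,D_t\di\meas+\int\chi\Big(\frac N{2t}-\tr I_t\Big)\di\meas\le C(N,v)+\frac1{2\sqrt t}\int\chi\di\nu_t
\]
for a.e.\ $t$, and $t\mapsto\int\chi D_t\di\meas$ is locally absolutely continuous. By the same lemma and dominated convergence, this function tends to $0$ as $t\downarrow0$. Integrating over $(0,r^2)$,
\[
\int\chi D_{r^2}\di\meas\le C(N,v)\,r^2+r\sup_{0<t\le r^2}\int\chi\di\nu_t\,.
\]
On the other hand, \eqref{eq:gibbs} yields
\[
\abs{1-\frac{\meas(B_r(x))}{\omega_Nr^N}}\le\delta(x,r)+Cr^2\le C\big(D_{r^2}(x)+Cr^2\big)\,.
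\]
Multiplying by $\chi/r$ and integrating proves the proposition.\qed

\section{Control of the Fisher deficit}\label{sec:deficit}

This section contains the proof of Proposition~\ref{prop:deficit}. Its core is a pointwise inequality. We fix $q$ and write $f:=f_q$.

\begin{lemma}\label{lem:cramerrao}
We have $h_t\ge0$ a.e.\ in $X$, and
\begin{equation}\label{eq:cramerrao}
h_t(\nabla\dist_q,\nabla\dist_q)\le2\,\nabla f\cdot\nabla(f-P_tf)+Ct\qquad\text{a.e.\ in $B_4(q)$}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of $f$, the constant $1$, and a countable family of compactly supported Lipschitz functions that is dense in $C_c(X)$. By \eqref{eq:gauss} we may differentiate under the integral sign. So at a.e.\ $x$, for all $g\in\mathcal F$ and $\xi\in\setR^N$,
\[
\xi\cdot\nabla P_tg(x)=\int g\,S_\xi\,\rho_t(x,\cdot)\di\meas\,,\qquad\text{where}\quad S_\xi(y):=\xi\cdot\nabla_x\log\rho_t(x,y)\,.
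\]
In the Hilbert space $L^2(\rho_t(x,\cdot)\meas)$, the function $S_\xi$ has squared norm $I_t(\xi,\xi)$, and it has mean zero because $P_t1=1$. The family $\mathcal F$ is dense in this space. Hence the first inequality in \eqref{eq:poincare} gives $I_t(\xi,\xi)\le a_t\abs{\xi}^2/2t$, that is, $h_t\ge0$.

For $x\in B_4(q)$, take the unit vector $\xi=\nabla f(x)=\nabla\dist_q(x)$ and put $\tau:=\xi\cdot\nabla P_tf(x)$. This is the scalar product of $S_\xi$ with $f-P_tf(x)$. Since $\Lip f\le1$, Cauchy--Schwarz and the second inequality in \eqref{eq:poincare} give
\[
\tau^2\le2t\,a_t\,I_t(\xi,\xi)=a_t^2\big(1-h_t(\xi,\xi)\big)\,.
\]
As $\tau^2/a_t^2\ge2\tau-a_t^2$, we get $h_t(\xi,\xi)\le2(1-\tau)+a_t^2-1$, which is \eqref{eq:cramerrao}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:deficit}}
Set $w_t:=(f-P_tf)/\sqrt t$. It is a Lipschitz function, and $\abs{w_t}\le C$ by \eqref{eq:gauss}, because $\Lip f\le1$. Multiplying \eqref{eq:cramerrao} by $\psi/\sqrt t$ and integrating by parts,
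\begin{equation}\label{eq:parts}
\int\psi\di\nu_{t,q}\le2\int\psi\abs{w_t}\di\abs{\Delta f}+2\int\abs{w_t}\abs{\nabla\psi}\di\meas+C\sqrt t\int\psi\di\meas\,.
\end{equation}
We shall also use the definition of $\sigma_q$ in the form
\begin{equation}\label{eq:testsigma}
\int\varphi\di\sigma_q=\int\big(\varphi\,b_q+\nabla\varphi\cdot\nabla f\big)\di\meas\qquad\text{for Lipschitz $\varphi$ with compact support}\,,
\end{equation}
and the following consequence of Bishop's inequality, valid for $R\le4$:
\begin{equation}\label{eq:inverse}
\int_{B_R(q)}\frac{\di\meas}{\dist_q}=\frac{\meas(B_R(q))}{R}+\int_0^R\frac{\meas(B_s(q))}{s^2}\di s\le\frac{N}{N-1}\,\omega_NR^{N-1}(1+CR^2)\,.
\end{equation}

\medskip\noindent
\textbf{Proof of \eqref{eq:uniform}.}
Since $\abs{\Delta f}\le b_q\meas+\sigma_q$, \eqref{eq:testsigma} and \eqref{eq:inverse} give
\[
\int\psi\di\abs{\Delta f}\le\int\big(2\psi\,b_q+\abs{\nabla\psi}\big)\di\meas\le C(\sup\psi+\Lip\psi)\,.
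\]
We insert this and $\abs{w_t}\le C$ into \eqref{eq:parts}.

\medskip\noindent
\textbf{Proof of \eqref{eq:limit}.}
We claim that $w_t(x)\to0$ at every $x\notin J_q$. At such a point $r^{1-N}\abs{\Delta f}(B_r(x))$ tends to $0$ as $r\downarrow0$, and it is bounded on $(0,\infty)$ because $\abs{\Delta f}$ is finite. By \eqref{eq:gauss} and dominated convergence, as $s\downarrow0$,
\[
\int\rho_s(x,\cdot)\di\abs{\Delta f}\le C(x)\,s^{-N/2}\int_0^\infty\abs{\Delta f}\big(B_{\ell\sqrt s}(x)\big)\,\ell\,e^{-\ell^2/5}\di\ell=o(s^{-1/2})\,.
\]
Since $\frac{\di}{\di s}P_sf(x)=\int\rho_s(x,\cdot)\di\Delta f$, integration over $(0,t)$ proves the claim.

By Lemma~\ref{lem:vitali}, $\meas(J_q)=0$, and so $\abs{\Delta f}\res J_q=\sigma_q\res J_q$. Let $t\downarrow0$ in \eqref{eq:parts}, using dominated convergence outside $J_q$ and $\abs{w_t}\le C$ on $J_q$. This gives \eqref{eq:limit}.

\medskip\noindent
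\textbf{Proof of \eqref{eq:sigma}.}
Take $\varphi=(4-\dist_q/r)_+$ in \eqref{eq:testsigma}, and note that $\varphi\ge1$ on $B_{3r}(q)$. By \eqref{eq:inverse} with $R=4r$,
\begin{align*}
\sigma_q(B_{3r}(q))&\le4(N-1)\int_{B_{4r}(q)}\frac{\di\meas}{\dist_q}-\frac Nr\,\meas(B_{4r}(q))+Cr^N\\
&\le\frac Nr\Big(\omega_N(4r)^N-\meas(B_{4r}(q))\Big)+Cr^N\le Cr^{N-1}\big(\delta(q,4r)+r\big)\,.
\end{align*}
This completes the proof.\qed

\section{Directions of distance functions}\label{sec:directions}

It remains to prove Proposition~\ref{prop:directions}. The idea is that, if $\nabla\dist_q(x)$ were almost orthogonal to $\xi$ for many points $q$, then contracting these points towards $x$ would push too much volume into a thin slab of the tangent space.

By (C), it is enough to fix a Lipschitz function $u$ and to prove \eqref{eq:spread} for $\xi=\nabla u(x)$ at a.e.\ $x\in B_{2r}(z)$. For integers $j\ge2$ put
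\[
u_j(x,q):=j\max\big\{\abs{u(y)-u(x)}:\ y\in M_{1/j}(x,q)\big\}\,.
\]
This function is upper semicontinuous on $X\times X$, since $X$ is proper.

\medskip\noindent
\textbf{Step 1.} For every $q$ and a.e.\ $x$,
\begin{equation}\label{eq:derivative}
\lim_{j\to\infty}u_j(x,q)=\dist(x,q)\abs{\nabla u\cdot\nabla\dist_q}(x)\,.
\end{equation}
Indeed, let $x\ne q$ be a regular point with $\abs{\nabla\dist_q}(x)=1$ at which the blow-up property in (C) holds for $u$, $\dist_q$ and $u+\dist_q$. Choose any $y_j\in M_{1/j}(x,q)$ and rescale by $r_j=\dist(x,q)/j$. Every subsequence has a further one along which $y_j$ converges to a unit vector $e\in\setR^N$, while the rescalings of $u$ and $\dist_q$ converge to linear functions $y\mapsto\alpha\cdot y$ and $y\mapsto\beta\cdot y$. We have $\abs\beta=1$ and, by polarization, $\alpha\cdot\beta=(\nabla u\cdot\nabla\dist_q)(x)$.

Since $\dist_q(y_j)-\dist_q(x)=-r_j$, we have $\beta\cdot e=-1$, that is, $e=-\beta$. Thus $(u(y_j)-u(x))/r_j\to-\alpha\cdot\beta$, and \eqref{eq:derivative} follows.

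\medskip\noindent
\textbf{Step 2.} By Fubini's theorem, for a.e.\ $x\in B_{2r}(z)$ the limit \eqref{eq:derivative} holds for a.e.\ $q$, and the blow-up property holds for $u$ at $x$. Fix such an $x$. We may assume that $\lambda:=\abs{\nabla u}(x)>0$. For $\eps>0$ consider
\begin{align*}
A&:=\big\{q\in B_r(z):\ \abs{\nabla u\cdot\nabla\dist_q}(x)<\eps\lambda\big\}\,,\\
A_j&:=\big\{q\in B_{3r}(x):\ u_j(x,q)<3r\eps\lambda\big\}\,,\\
Z_j&:=\big\{y\in B_{3r/j}(x):\ \abs{u(y)-u(x)}\le3r\eps\lambda/j\big\}\,.
\end{align*}
Almost every $q\in A$ lies in the open set $A_j$ for all large $j$, and $M_{1/j}(x,q)\subset Z_j$ whenever $q\in A_j$. Rescale by $3r/j$. Along a subsequence, $u$ blows up to a linear function of slope $\lambda$, which we can take to be $y\mapsto\lambda y_1$. By Fatou's lemma, (B) and the weak convergence of the rescaled measures,
\[
\meas(A)\le\liminf_{j\to\infty}\meas(A_j)\le C\liminf_{j\to\infty}j^N\meas(Z_j)\le Cr^N\Leb^N\big(\{\abs y\le1,\ \abs{y_1}\le\eps\}\big)\le C_0\,\eps\,r^N\,,
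\]
with $C_0=C_0(N)$. For $\eps=v/(2C_0)$, the set $A$ fills at most half of $B_r(z)$. Therefore
\[
\fint_{B_r(z)}\big(\nabla u\cdot\nabla\dist_q\big)^2(x)\di\meas(q)\ge\frac{\eps^2}{2}\abs{\nabla u}^2(x)\,,
\]
which is \eqref{eq:spread}.\qed

\end{document}
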